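\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\vocab}[1]{{\bfseries\boldmath #1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\ee}{\mathrm e}

\title{On Nontrivial $t$-intersecting Families of Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n\geq 2^{15}$ and all $2\leq t\leq n-2$, we determine the largest
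families of spanning trees of $K_n$ in which any two trees share $t$ edges but
no $t$ edges lie in every tree. Two constructions are extremal, and the lead
passes between them near $t=0.378n$, $t=n/2$, and $t=0.560n$. This is the
analogue for trees of the complete nontrivial-intersection theorem of Ahlswede
and Khachatrian. It strengthens the $t$-intersection theorems of
Saengrungkongka (for $t\leq cn$) and of Iarovikova and Kupavskii (for all $t$
and sufficiently large $n$), and shows that their bounds hold for every
$n\geq2^{15}$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Our Result}
Let $\cT_n$ be the set of spanning trees of $K_n$, viewed as sets of edges. A
family of sets is \vocab{$t$-intersecting} if any two members, equal or not,
have at least $t$ common elements. It is \vocab{trivial} if some $t$ elements
belong to all members. Call a forest on $n$ vertices \vocab{balanced} if the
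orders of its components differ by at most one, and let $c_t$ be the number of
spanning trees containing a given balanced forest with $t$ edges. This is the
largest size of a trivial family in $\cT_n$, and it equals $2^tn^{n-t-2}$ when
$t\leq n/2$.

Frankl, Hurlbert, Ihringer, Kupavskii, Lindzey, Meagher, and Pantangi
\cite{FHI} proved that every $t$-intersecting $\cA\subseteq\cT_n$ has
$|\cA|\leq c_t$ when $n\geq 2^{19}$ and $2\leq t\leq n/(4032\log_2n)$.
Saengrungkongka \cite{Sae25} extended this to $2\leq t\leq cn$ for an
unspecified constant $c>0$. Iarovikova and Kupavskii \cite{IK} proved it for all
$2\leq t\leq n-2$ once $n$ exceeds an unspecified constant, and showed that
nontrivial families have size strictly less than $c_t$.

We find the exact maximum size of a nontrivial family, together with all
extremal families. There are two constructions.

\begin{definition}
For a set $G$ of $t+2$ edges, let
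\[\cF_G=\{T\in\cT_n:|T\cap G|\geq t+1\}.\]
We call $G$ \vocab{optimal} if it is
\begin{itemize}
\item a Hamilton cycle, when $t=n-2$;
\item a spanning union of two disjoint paths whose orders differ by $2$ or $3$,
when $t=n-4$;
\item a balanced forest whose components are paths (possibly single vertices),
for all other $t$.
\end{itemize}
Let $f(n,t)$ be the size of $\cF_G$ for optimal $G$.
\end{definition}

\begin{definition}
A pair of forests $(F,H)$ is \vocab{admissible} if $|F|=t$, $|H|=n-t$, each edge
of $H$ joins two different components of $F$, and $F\cup H$ is connected. For
such a pair, let
\[\cH_{F,H}=\{T\in\cT_n:F\subseteq T,\ T\cap H\neq\emptyset\}
\cup\{T\in\cT_n:T\subseteq F\cup H\}.\]
We call the pair \vocab{optimal} if
\begin{itemize}
\item $F$ has an isolated vertex $v$, and the orders of its other components
differ by at most one;
\item among the components of $F$ that have an edge, a smallest one, $C$, is a
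path; and
\item $H$ joins $v$ to both ends of $C$ and to one vertex of each remaining
component.
\end{itemize}
Let $h(n,t)$ be the size of $\cH_{F,H}$ for an optimal pair.
\end{definition}

\begin{theorem}\label{thm:main}
Let $n\geq 2^{15}$ and $2\leq t\leq n-2$. The maximum size of a nontrivial
$t$-intersecting family of spanning trees of $K_n$ is
\[\max\{f(n,t),\,h(n,t)\}.\]
Every nontrivial $t$-intersecting family of this size is $\cF_G$ for an optimal
$G$, or $\cH_{F,H}$ for an optimal pair $(F,H)$.
\end{theorem}

Both sizes have closed forms, given in \eqref{eq:f} and \eqref{eq:h}. For
$t\leq n/2-2$ they read
\begin{align*}
f(n,t)&=2^{t+1}n^{n-t-4}\big((t+2)n-2(t+1)\big),\\
h(n,t)&=2^tn^{n-t-2}-4(t-1)(n-1)^{n-2t-1}(2n-1)^{t-2}+1.
\end{align*}
The maximum in Theorem~\ref{thm:main} is less than $c_t$. We therefore obtain
the theorem of \cite{IK} with an explicit threshold, lower than the one that
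\cite{FHI} needs for small $t$.

\begin{corollary}\label{cor:ekr}
Let $n\geq2^{15}$ and $2\leq t\leq n-2$. Every $t$-intersecting
$\cA\subseteq\cT_n$ satisfies $|\cA|\leq c_t$. Equality holds exactly when $\cA$
consists of all trees containing a fixed balanced forest with $t$ edges.
\end{corollary}

We also compare the two constructions. Let $\alpha\approx0.378$ and
$\beta\approx0.560$ be the positive solutions of
\[2\alpha=1-\alpha\,\ee^{3\alpha/2-1},\qquad
\tfrac9{32}(7\beta-2)=1-\beta\,\ee^{(5\beta-4)/6}.\]

\begin{corollary}\label{cor:phases}
Fix $\varepsilon>0$ and let $n$ be sufficiently large.
\begin{enumerate}[label=(\alph*)]
\item If $2\leq t\leq(\alpha-\varepsilon)n$ or
$n/2-1\leq t\leq(\beta-\varepsilon)n$, then $h(n,t)>f(n,t)$.
\item If $(\alpha+\varepsilon)n\leq t\leq(n-3)/2$ or
$(\beta+\varepsilon)n\leq t\leq n-3$, then $f(n,t)>h(n,t)$.
\end{enumerate}
\end{corollary}

For $t=n-2$ the two constructions coincide. We do not settle the case
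$n<2^{15}$. We also leave aside $t=1$, where for $n\geq 2^{19}$ the largest
intersecting family is already nontrivial \cite{FHI}.

\subsection{Hilton--Milner Combinatorics}
The Erd\H os--Ko--Rado theorem \cite{EKR} gives the largest size of an
intersecting family of $k$-subsets of an $n$-set, and Hilton and Milner
\cite{HM} found the largest nontrivial one. Frankl \cite{Fra} treated nontrivial
$t$-intersecting families for large $n$, and Ahlswede and Khachatrian \cite{AK}
did so for all parameters. Our two constructions are modelled on the two in
\cite{Fra}. For trees, their sizes depend on the shapes of $G$, $F$, and $H$, so
there is a further optimization problem to solve. For instance, the best $F$ is
in general not balanced when $t\geq n/2$.

For permutations, Keller, Kupavskii, Lifshitz, and Sheinfeld \cite{KKLS} proved a
complete intersection theorem, with stability, for large $n$. Spanning trees of
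$K_{n,n}$ are studied in \cite{BDG}. Person and Schweser \cite{PS} proved a
Hilton--Milner bound for loose spanning $b$-uniform hypertrees with $b\geq3$,
which is asymptotically sharp for fixed $t$. They note that for ordinary trees
their bound gives no separation from the trivial families.

\subsection{Our Techniques}
We use the spread approximation and peeling method of Kupavskii and Zakharov
\cite{KZ}. For $t$ linear in $n$, earlier proofs reach a good approximation
through a preliminary approximation, a density boost, or an iteration of these
\cite{Kup,IK,Sae25,Sae26}. We reach it in one step. The tool is a count based on
two members with smallest intersection, which \cite{Kup,IK} apply to the layers
of the peeling. We apply it also to the part of the original family that the
approximation misses. This is what keeps the constants small.

Trees that avoid prescribed edges are counted in \cite{FHI,Sae25} by the
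Lov\'asz Local Lemma. We count them exactly by a determinant, and then optimize
$(F,H)$ with a weighted version of the graph transformations of Kelmans
\cite{Kel} and Csikv\'ari \cite{Csi}. The only outside results we need are the
matrix-tree theorem and standard linear algebra.

\subsection{Outline}
Section~\ref{sec:prelim} collects facts on spread families and on counting
trees. Section~\ref{sec:approx} constructs the spread approximation.
Section~\ref{sec:families} optimizes the two constructions, and
Section~\ref{sec:peeling} shows that a large approximation must resemble one of
them. Section~\ref{sec:together} proves Theorem~\ref{thm:main} and its
corollaries.

\section{Preliminaries}\label{sec:prelim}
\subsection{Background and Notation}
Throughout, $n\geq2^{15}$ and $2\leq t\leq n-2$, and we put
\[m=n-t,\qquad \ell=\lfloor n/10\rfloor.\]
A set of edges of $K_n$ is regarded as a graph on all $n$ vertices. We write
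$X+e$ and $X-e$ for adding and deleting an edge. For families $\cA,\cS$ and a set
$X$, let
\[\cA[X]=\{A\in\cA:X\subseteq A\},\qquad
\cA(X)=\{A\setminus X:A\in\cA[X]\},\qquad
\cA[\cS]=\bigcup_{S\in\cS}\cA[S].\]
We put $\tau(X)=|\cT_n[X]|$, and $c_s=0$ for $s\geq n$. Finally, $N$ is the
maximum size of a nontrivial $t$-intersecting subfamily of $\cT_n$.

\subsection{Spread Families}
A family $\cG$ is \vocab{$r$-spread} if it is nonempty and
$|\cG[X]|\leq r^{-|X|}|\cG|$ for every $X$. We need the following form of the
spread lemma \cite{ALWZ}. Since the constant matters, we include the proof,
which is the argument of Park and Pham \cite{PP} (see also \cite{Bel}).

\begin{lemma}\label{lem:spread}
Let $\cG,\cG'$ be $r$-spread families of sets of size less than $n$, where
$r\geq32\lceil\log_2n\rceil$. Then some member of $\cG$ is disjoint from some
member of $\cG'$.
\end{lemma}
\begin{proof}
We show that a uniformly random subset of the ground set contains a member of
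$\cG$ with probability at least $2/3$. Applying this also to $\cG'$ and the
complementary subset proves the lemma.

Let $L=\lceil\log_2n\rceil$ and $p=1/(2L)$. Let $V_L,\dots,V_1$ be independent
random sets, each containing every element independently with probability $p$.
Their union contains each element with probability at most $1/2$, so it suffices
to prove the claim for the union.

Start with $\cG_L=\cG$. Given $\cG_i$, whose members have size less than $2^i$,
assign to each $A\in\cG_i$ a \emph{fragment}: a smallest set of the form
$B\setminus V_i$ with $B\in\cG_i$ and $B\subseteq A\cup V_i$. It is a subset of
$A$. Let $\cG_{i-1}$ consist of the fragments of size less than $2^{i-1}$, and
$\cU_i$ of the others. If $\cG_0=\{\emptyset\}$, then $\bigcup_iV_i$ contains a
member of $\cG$. Otherwise $\cG_0$ is empty, so every member of $\cG$ contains a
member of some $\cU_i$. Spreadness then gives
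\begin{equation}\label{eq:cover}
\sum_{i=1}^L\sum_{U\in\cU_i}r^{-|U|}\geq1.
\end{equation}

Condition on $\cG_i$. In each set $Z$ that contains a member of $\cG_i$, fix one
such member $B_Z$. Suppose that $U\in\cU_i$ when $V_i=V$, and let $Z=V\cup U$.
Then $B_Z\setminus V\subseteq U$, so minimality forces $U\subseteq B_Z$. The pair
$(Z,U)$ determines $V$, and $\mathbb P(V_i=V)\leq p^{-|U|}\mathbb P(V_i=Z)$. As
$pr\geq16$,
\[\mathbb E\sum_{U\in\cU_i}r^{-|U|}
\leq\sum_Z\mathbb P(V_i=Z)\sum_{U\subseteq B_Z,\ |U|\geq2^{i-1}}16^{-|U|}
\leq 2^{2^i}16^{-2^{i-1}}\leq4^{-i}.\]
By Markov's inequality, \eqref{eq:cover} has probability at most $1/3$.
\end{proof}

\subsection{Counting Trees}
The case $H=\emptyset$ of part (a) below is well known; see
\cite[Lem.~6]{LMS}.

\begin{lemma}\label{lem:det}
Let $F$ be a forest with components of orders $w_1,\dots,w_k$, and let $H$ be a
set of edges disjoint from $F$. Let $H/F$ be the multigraph obtained from $H$ by
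contracting the components of $F$ and deleting loops, and let $L$ be its
Laplacian. Put $W=\operatorname{diag}(w_1,\dots,w_k)$ and $Q=nW-L$.
\begin{enumerate}[label=(\alph*)]
\item Exactly $n^{-2}\det Q$ trees contain $F$ and avoid $H$. In particular,
$\tau(F)=n^{k-2}\prod_iw_i$.
\item If $|H|\leq n-2$, then $Q$ is positive definite, and every principal
submatrix $Q_I$ satisfies $\det Q_I\geq n^{-2}\prod_{i\in I}(nw_i)$. Moreover,
the proportion of $\cT_n[F]$ that avoids $H$ is at least $n^{-2}$ and at most
$\exp\big(-\sum_iL_{ii}/(nw_i)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) These trees correspond to the spanning trees of $(K_n\setminus H)/F$, which
has Laplacian $\Lambda=Q-ww^{\top}$. If there are $\nu$ of them, the matrix-tree
theorem says that every entry of $\operatorname{adj}\Lambda$ is $\nu$. Hence
$\det Q=\det\Lambda+w^{\top}(\operatorname{adj}\Lambda)w=\nu n^2$.

(b) Each component of $H$ has at most $n-1$ vertices, so the Laplacian
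eigenvalues of $H$ are at most $n-1$. Restricting to vectors that are constant
on the components of $F$ gives $x^{\top}Lx\leq(n-1)x^{\top}Wx$. Thus
$K=n^{-1}W^{-1/2}LW^{-1/2}$ and its principal submatrices have eigenvalues in
$[0,1-1/n]$ and trace at most $2|H|/n\leq2(1-1/n)$. On this interval, concavity
of $\log(1-\lambda)$ gives
\[n^{-\lambda/(1-1/n)}\leq1-\lambda\leq\ee^{-\lambda}.\]
Now multiply over the eigenvalues.
\end{proof}

By (a), $c_s$ is the maximum of $\tau(X)$ over all sets $X$ of $s$ edges. For
$s\leq n-1$, it is attained exactly by the balanced forests.

\begin{corollary}\label{cor:exclude}
If $X$ is a forest and $T_0\in\cT_n$ satisfies $|X\cap T_0|<t$, then at least
$n^{-2}\tau(X)$ trees $T\supseteq X$ satisfy $|T\cap T_0|<t$.
\end{corollary}
\begin{proof}
If $X$ meets $T_0$, use Lemma~\ref{lem:det}(b) with $H=T_0\setminus X$. If not,
let $H$ be $T_0$ with one edge deleted, and recall that $t\geq2$.
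\end{proof}

The argument for part (b) of the next lemma is from \cite[\S3]{IK}.

\begin{lemma}\label{lem:ratio}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item If $e\notin X$, then $\tau(X+e)\leq\frac2n\tau(X)$. If moreover $X+e$ is a
forest, then $\tau(X+e)\geq n^{-2}\tau(X)$. Hence $c_{s+1}\leq\frac2nc_s$ for all
$s$, and $c_t\leq n^2c_{t+1}$.
\item If $n/2\leq s\leq n-2$, then $(s+2)c_{s+1}<c_s$.
\item If $s\geq t$, then $t\,c_{s+1}\leq c_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Joining components of orders $a$ and $b$ multiplies $\tau$ by $(1/a+1/b)/n$,
which gives (a).

For (b), take the balanced partition of $n$ into $n-s$ parts. Its smallest part
is $q=\lfloor n/(n-s)\rfloor\geq2$. Delete this part, and then $q$ times add $1$
to a currently smallest part. The result is balanced, so
$c_{s+1}/c_s\leq(1+1/q)^q/(qn)$. If $q=2$, this bound is $9/(8n)$ and $s<2n/3$.
If $q\geq3$, it is less than $1/n$. Either way (b) follows.

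Part (c) follows from (a) if $t\leq n/2$, and from (b) otherwise.
\end{proof}

\section{Spread Approximation}\label{sec:approx}
We first isolate the count from \cite{Kup,IK} mentioned in the introduction.

\begin{lemma}\label{lem:two}
Let $\cB$ be a nonempty family of $s$-element sets, and let
$u=\min_{A,B\in\cB}|A\cap B|$. There is a family consisting of at most
$\binom uj\binom{s-u}j^2$ sets of size $u+j$, for each $0\leq j\leq s-u$, such
that every member of $\cB$ contains one of these sets.
\end{lemma}
\begin{proof}
Fix $A,B\in\cB$ with $|A\cap B|=u$. A member that misses exactly $j$ elements of
$A\cap B$ contains the other $u-j$, at least $j$ elements of $A\setminus B$, and
at least $j$ elements of $B\setminus A$.
\end{proof}

\begin{lemma}[Spread Approximation]\label{lem:approx}
Let $\cA\subseteq\cT_n$ be $t$-intersecting. There is a $t$-intersecting family
$\cS$ of forests, each with at most $t+\ell$ edges, such that
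$\cA'=\cA\setminus\cA[\cS]$ satisfies
\[|\cA'|\leq(\ee/4)^{n/10}c_t.\]
Moreover, $\cA'$ is empty unless $m-1>n/10$.
\end{lemma}
\begin{proof}
Put $r=n/8$. Let $\cS$ consist of all sets $S$ with $|S|\leq t+\ell$ for which
$\cA(S)$ has an $r$-spread subfamily. If $m-1\leq n/10$, then $n-1\leq t+\ell$,
and $\cA\subseteq\cS$ because $\{\emptyset\}$ is $r$-spread. This proves the last
assertion.

Suppose that $S,S'\in\cS$ have $|S\cap S'|=t-d$ with $d\geq1$. Take an $r$-spread
family in $\cA(S)$. Since $|S'\setminus S|\leq\ell+d$, Markov's inequality shows
that the proportion of its members having at least $\lceil d/2\rceil$ edges in
$S'$ is at most
\[\frac{\ell+d}{r\lceil d/2\rceil}\leq\frac{\ell+2}r\leq\frac56.\]
The other members form an $(n/48)$-spread family. Do the same with $S$ and $S'$
exchanged. As $n/48\geq32\lceil\log_2n\rceil$, Lemma~\ref{lem:spread} gives
disjoint $A\in\cA(S)$ and $B\in\cA(S')$ with $|A\cap S'|,|B\cap S|<d/2$. Then
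$S\cup A$ and $S'\cup B$ are members of $\cA$ sharing fewer than $t$ edges, which
is impossible. So $\cS$ is $t$-intersecting.

It remains to bound $|\cA'|$. Given $X$ with $\cA'[X]\neq\emptyset$, choose
$Y\supseteq X$ maximizing $r^{|Y|}|\cA'[Y]|$. Then $\cA'(Y)$ is $r$-spread. Since
$Y$ lies in a member of $\cA'$, it is not in $\cS$, so $|Y|-t>n/10$. By
Lemma~\ref{lem:ratio}(a),
\[|\cA'[X]|\leq r^{|Y|-|X|}c_{|Y|}\leq r^{t-|X|}(2r/n)^{|Y|-t}c_t
\leq r^{t-|X|}4^{-n/10}c_t.\]
If $\cA'\neq\emptyset$, sum this over the sets that Lemma~\ref{lem:two} gives for
$\cB=\cA'$. We have $u\geq t$ and $u(n-1-u)^2\leq4n^3/27$, so
\[|\cA'|\leq4^{-n/10}c_t\sum_{j\geq0}\frac{(32n^2/27)^j}{(j!)^3}
\leq4^{-n/10}c_t\exp\big((32n^2)^{1/3}\big).\]
Here we used $\sum_j(z^j/j!)^3\leq\ee^{3z}$. Finally, $(32n^2)^{1/3}\leq n/10$
because $n\geq32000$.
\end{proof}

\section{Two Families of Spanning Trees}\label{sec:families}
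The family $\cF_G$ is clearly $t$-intersecting. It is nontrivial if $G$ is a
forest or a Hamilton cycle. Indeed, for any edge $g$ we can pick $e\in G$ with
$g\notin G-e$, and by Lemma~\ref{lem:ratio}(a) some tree contains $G-e$ but not
$g$.

Now let $(F,H)$ be admissible, so that $F\cup H$ has exactly one cycle. Two trees
inside $F\cup H$ share at least $n-2$ edges. Such a tree either contains $F$, or
contains $H$ and $t-1$ edges of $F$. Hence $\cH_{F,H}$ is $t$-intersecting. The
cycle uses an edge of $F$, and some member omits that edge. Each edge $g\notin F$
is omitted by a tree containing $F+e$, where $e\in H\setminus\{g\}$. So
$\cH_{F,H}$ is nontrivial. In particular,
\[N\geq\max\{f(n,t),h(n,t)\}.\]

We will use the following way to produce admissible pairs.

\begin{lemma}\label{lem:extend}
If $|F|=t$, $|H_0|=m-1$, and $F\cup H_0\in\cT_n$, then $(F,H_0+e)$ is admissible
for some edge $e$.
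\end{lemma}
\begin{proof}
The edges between different components of $F$ form a connected graph on all $n$
vertices. As $H_0$ is disconnected, one of them joins two components of $H_0$.
\end{proof}

\subsection{The Frankl Families}
\begin{lemma}\label{lem:frankl}
Every set $G$ of $t+2$ edges has $|\cF_G|\leq f(n,t)$, with equality only if $G$
is optimal.
\end{lemma}
\begin{proof}
First let $G$ be a forest, with components of orders $w_1,\dots,w_{m-2}$. Then
$|\cF_G|=\sum_{e\in G}\tau(G-e)-(t+1)\tau(G)$. If $e$ splits a component of order
$w$ into parts of orders $a$ and $b$, then $\tau(G-e)=nab\,\tau(G)/w$. The sum of
$ab$ over the edges of a tree is the sum of its pairwise distances. This is at
most $(w^3-w)/6$, with equality only for a path (delete a leaf and use
induction). Hence, with $\kappa=6(t+1)/n<6$,
\begin{equation}\label{eq:f}
|\cF_G|\leq\frac{n^{m-3}}6\Big(\prod_iw_i\Big)\Big(\sum_i(w_i^2-1)-\kappa\Big),
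\end{equation}
with equality exactly when all components are paths. We maximize the right side
over the $w_i$. For $m=3$ there is nothing to choose.
\begin{itemize}
\item \textbf{If $m=4$,} let $d=|w_1-w_2|$. The right side is a positive multiple
of $(n^2-2-\kappa)^2-(d^2-2-\kappa)^2$, where $2+\kappa=8-18/n$. So the best
value is $d=2$ for even $n$ and $d=3$ for odd $n$.
\item \textbf{If $m\geq5$,} let $a$ be a largest part and $b$ a smallest, and
suppose that $d=a-b\geq2$. Let $\rho$ be the sum of $w_i^2-1$ over the other
parts. Replacing $(a,b)$ by $(a-1,b+1)$ changes the right side by a positive
multiple of $d(d-2)+\rho-\kappa$. The integer $d(d-2)+\rho$ is positive, since
otherwise $G$ would have only two edges. If it is at most $5$, then $d\leq3$ and
$\rho\leq3$, so $b\leq2$, $G$ has at most six edges, and $\kappa<1$. Thus the
change is always positive, and only the balanced partition is best.
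\end{itemize}

Now let $G$ contain a cycle. Then $\cF_G$ is empty unless this is the only cycle,
and each member contains $G-e$ for an edge $e$ of the cycle. If $m=2$, then
$|\cF_G|$ is the length of the cycle, as required. If $m\geq3$, let $a$ be the
order of the component containing the cycle and $b$ the order of another
component. Put $s=a+b\geq4$, and let $\Pi$ be the product of the remaining
orders. Then
\[|\cF_G|\leq n^{m-3}a^2b\,\Pi\leq\tfrac4{27}n^{m-3}s^3\Pi.\]
Replace these two components by a single path, and every other component by a
path on the same vertices. By \eqref{eq:f}, the family of the resulting forest has
size at least $\frac16n^{m-3}s\,\Pi\,(s^2-1-6s/n)$. This is strictly larger,
because $s^2/9>1+6s/n$.
\end{proof}

\subsection{The Hilton--Milner Families}
For an optimal pair, let $w_1,\dots,w_{m-1}$ be the orders of the components
other than $\{v\}$, with $w_1=|V(C)|$. Put $a_1=2$ and $a_i=1$ for $i>1$.
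Lemma~\ref{lem:det}(a) gives
\begin{equation}\label{eq:h}
h(n,t)=n^{m-2}\prod_iw_i
-\frac1n\Big(1-\sum_i\frac{a_iw_i}{nw_i-a_i}\Big)\prod_i(nw_i-a_i)+w_1-1.
\end{equation}

\begin{lemma}\label{lem:hm}
Suppose that $m-1>n/10$. Every admissible pair has $|\cH_{F,H}|\leq h(n,t)$, with
equality only if the pair is optimal.
\end{lemma}
\begin{proof}
A \vocab{configuration} is a connected loopless multigraph $\Gamma$ with $m$
vertices and $m$ edges, with positive integer vertex weights of sum $n$, in which
any double edge has an endpoint of weight at least $2$. It has exactly one cycle,
possibly of length $2$. Each admissible pair gives a configuration $H/F$, whose
weights are the orders of the components. Conversely, each configuration is $H/F$
for a forest $F$ and a set $H$ of $m$ edges, though $H$ need not be a forest. So
Lemma~\ref{lem:det} applies, and the number of trees containing $F$ and meeting
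$H$ is
\[\Phi(\Gamma)=n^{m-2}\prod_zw_z-n^{-2}\det Q.\]
For an admissible pair, $|\cH_{F,H}|-\Phi(H/F)$ is the number of edges of $F$ on
the cycle of $F\cup H$, which is less than $n$.

Let $\Gamma$ be any configuration with $\Phi(\Gamma)\geq\max\Phi-n$. We will show
that $\Gamma$ is the configuration of an optimal pair. This proves the lemma.
Indeed, for that configuration the cycle has at most $|V(C)|-1$ edges of $F$,
where $C$ is the doubly joined component, and equality holds exactly when $C$ is
a path joined at its ends.

\medskip\noindent
\textbf{Step 1: $\Gamma$ is a spanning star plus one edge, and the center has
minimum weight.}
Let $u,v$ be adjacent with $w_v\leq w_u$. Let $I$ be the set of all other
vertices, and put $R=Q_I^{-1}$. Let $b_u\in\mathbb Z^I$ record the multiplicities
of the edges from $u$ to vertices of $I$ not adjacent to $v$, and define $b_v$
symmetrically. The \emph{shift} from $u$ to $v$ reattaches to $v$ the edges
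recorded in $b_u$. It does not change $Q_I$. Put
\[\lambda_u=\|b_u\|_1+b_u^{\top}Rb_u,\qquad
\lambda_v=\|b_v\|_1+b_v^{\top}Rb_v,\qquad \gamma=b_u^{\top}Rb_v.\]
The matrix $R$ is positive definite, and it is block diagonal along the
components of $\Gamma-u-v$. If $u$ and $v$ have a common neighbor $z$, then the
component of $z$ contains no other neighbor of $u$ or $v$. So the Schur
complement of $Q_I$ in $Q$ is
\[\begin{pmatrix}nw_u-\eta-\lambda_u&\mu-\gamma\\
\mu-\gamma&nw_v-\eta-\lambda_v\end{pmatrix}.\]
Here $\eta=2+R_{zz}$ and $\mu=1-R_{zz}$ if $z$ exists, and otherwise $\eta=\mu$
is the multiplicity of $uv$. Also $\gamma=0$ unless $uv$ lies on a cycle of
length at least $4$, in which case $\eta=\mu=1$.

The shift replaces $(\lambda_u,\lambda_v,\gamma)$ by
$(0,\lambda_u+\lambda_v+2\gamma,0)$. Expanding the two determinants shows that it
increases $\Phi$ by $n^{-2}\delta\det Q_I$, where
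\[\delta=\lambda_u\big(\lambda_v+n(w_u-w_v)\big)+\gamma(2nw_u-\gamma).\]
Since $\det Q_I\geq n^{m-4}$, no shift with $\delta\geq1/2$ can produce a
configuration. Note that
\begin{equation}\label{eq:shift}
\delta\geq1\quad\text{if }\gamma=0,\ b_u\neq0,\text{ and either }
b_v\neq0\text{ or }w_v<w_u.
\end{equation}

Suppose that the cycle has length $2$ or $3$. A shift along one of its edges
leaves the cycle intact, so it produces a configuration. By \eqref{eq:shift},
only one vertex of the cycle meets a bridge, and that vertex has minimum weight on
the cycle. In particular, a double edge has an endpoint of weight at least $2$
that meets no bridge.

It follows that a shift along a bridge produces a configuration, whatever the
length of the cycle. By \eqref{eq:shift}, every bridge joins a leaf to a vertex
whose weight is at most that of the leaf. This completes Step 1 if the cycle has
length at most $3$.

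Suppose that the cycle is longer, so that $\Gamma$ is simple. Let
$D_z=Q_{zz}=nw_z-\deg z$, and choose $v$ minimizing $D_v$. A leaf has a larger
value than its neighbor, so $v$ lies on the cycle. All degrees are less than $n$,
so $v$ has minimum weight. Let $u$ be a neighbor of $v$ on the cycle. For
$z\neq v$ we have $\deg z+\deg v\leq m+1<n$, and hence
$2D_z\geq D_z+D_v\geq nw_v$.

Write $Q_I=D+A$, where $D$ is diagonal and $A$ is an adjacency matrix. In operator
norm, $\|A\|\leq\sqrt{2n}$ and $\|D^{-1}\|\leq2/(nw_v)$, so
$\|R\|\leq3/(nw_v)$. The number $\gamma$ is the off-diagonal entry of $R$ indexed
by the other neighbors of $u$ and $v$ on the cycle. From $R-D^{-1}=-D^{-1}AR$ we
get
\[|\gamma|\leq\frac{6\sqrt{2n}}{(nw_v)^2}\leq\frac1{20nw_v}.\]
As $\lambda_u,\lambda_v\geq1$, this gives
$\delta\geq1+n(w_u-w_v)-w_u/(10w_v)-\gamma^2>1/2$. The shift produces a simple
graph, hence a configuration, and we have a contradiction.

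\medskip\noindent
\textbf{Step 2: the center has weight $1$, and the other weights differ by at
most one.}
Let the center have weight $w_0$ and the other vertices $w_1,\dots,w_{m-1}$. With
all sums and products over $i\geq1$, put
\[x_i=nw_i-1,\qquad y=\frac{m-1}n,\qquad \Pi=\prod w_i,\qquad
P=\prod\Big(1-\frac1{nw_i}\Big),\qquad B=w_0(1-P)+Py.\]
The matrix $Q_0$ of the star alone has determinant $E\prod x_i$, where
$E=nw_0-(m-1)-\sum1/x_i$. We have $\sum1/x_i\leq1$, and the extra edge lies in at
most a $2/(nw_0)$ fraction of $\cT_n[F]$. Therefore
\begin{equation}\label{eq:sandwich}
n^{m-2}\Pi B\leq\Phi\leq n^{m-2}\Pi\,(B+3/n).
\end{equation}
The lower bound holds even if $w_0$ is not the minimum weight.

Let $b=\min_{i\geq1}w_i$. Then $B\geq y>0.1$, $w_0\leq b\leq9$, and
$1-P\leq y/b$. We transfer one unit of weight to a noncentral vertex of weight
$b$, and place the extra edge between two noncentral vertices so that the result
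is a configuration. This raises $P$ by at most $1/(nb(b+1))$, which costs at most
$1/n$ in $B$.
\begin{itemize}
\item \textbf{If $w_0\geq2$,} take the unit from the center. Here $y<1/2$, and
\[B-(b+1)(1-P)\geq Py-(b-1)(1-P)\geq y(1-y)/b\geq0.09/b.\]
In units of $n^{m-2}\Pi$, the increase in $\Phi$ is at least
\[\Big(1+\frac1b\Big)\Big(B-(1-P)-\frac1n\Big)-B-\frac3n
\geq\frac{0.09}{b^2}-\frac5n>\frac1n.\]
\item \textbf{If some $w_i\geq b+2$,} take the unit from that vertex. Then $\Pi$
is multiplied by at least $1+1/(b(b+2))>1.01$. In the same units, the increase is
at least $1.01(B-1/n)-B-3/n>1/n$.
\end{itemize}
In both cases $\Phi$ increases by more than $n$, so neither case occurs.

\medskip\noindent
\textbf{Step 3: the extra edge doubles the edge to a vertex of least weight
among those of weight at least $2$.}
Now $E=t+1-\sum1/x_i$, so $2\leq E\leq t+1<0.9n$. An extra edge with signed
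incidence vector $\xi$ replaces $Q_0$ by $Q_0-\xi\xi^{\top}$. It therefore
contributes $n^{-2}\rho\det Q_0$ to $\Phi$, where
\[\rho=\xi^{\top}Q_0^{-1}\xi
=\sum\frac{\xi_i^2}{x_i}+\frac1E\Big(\xi_0-\sum\frac{\xi_i}{x_i}\Big)^2.\]
Since $\det Q_0\geq n^{m-2}$, no allowed change of the extra edge increases $\rho$
by $n^{-2}$ or more. Doubling the edge to $j$, which is allowed when $w_j\geq2$,
and joining $j$ to $k$ give respectively
\[\rho_j=\frac1{x_j}+\frac{(1+1/x_j)^2}E\geq\frac1{x_j}+\frac{1.1}n,\qquad
\rho_{jk}=\frac1{x_j}+\frac1{x_k}+\frac{(1/x_j-1/x_k)^2}E
\leq\frac1{x_j}+\frac{1.01}n.\]
This rules out an edge $jk$ unless $w_j=w_k=1$. In that case all weights are at
most $2$, so $n\geq2t+3$ and $E\leq n/2$. A vertex $i$ of weight $2$ then has
$\rho_i\geq2.5/n$, whereas $\rho_{jk}\leq2.1/n$. So the extra edge doubles the
edge to some $j$. Finally, all weights are at most $10$, so $2\leq w_i<w_j$ would
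give $\rho_i-\rho_j\geq1/x_i-1/x_j\geq1/(100n)$. This completes Step 3.
\end{proof}

\subsection{Lower Bounds}
\begin{lemma}\label{lem:lower}
We have $N\geq0.97\,t^2c_{t+2}$ and $N\geq0.19\,nc_{t+1}$.
\end{lemma}
\begin{proof}
If $t=n-2$, then $c_{t+2}=0$, $c_{t+1}=1$, and $N\geq n$. So assume
$p:=m-2\geq1$. Apply \eqref{eq:f} to a balanced forest of paths and use
$\sum w_i^2\geq n^2/p$. This gives
\begin{equation}\label{eq:lower1}
f(n,t)\geq\Big(\frac{n(n^2-p^2)}{6p}-t-1\Big)c_{t+2}.
\end{equation}
With $x=(t+2)/n$, we have
\[\frac{n(n^2-p^2)}{6p}=\frac{(t+2)^2}6\Big(\frac2x+\frac1{1-x}\Big)
\geq\frac{(1+\sqrt2)^2}6(t+2)^2\geq0.97(t+2)^2,\]
and the first bound follows.

For the second, suppose first that $t\leq n/2$. By Lemma~\ref{lem:extend} there is
an admissible pair in which $F$ is a matching. Then
$\sum_iL_{ii}/(nw_i)\geq m/n\geq1/2$, so Lemma~\ref{lem:det}(b) gives
$N\geq(1-\ee^{-1/2})c_t\geq0.19\,nc_{t+1}$.

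Suppose next that $t>n/2$. The two smallest components of a balanced forest with
$t+1$ edges have total order at most $2n/p$. Joining them shows that
$c_{t+2}\geq2p\,c_{t+1}/n^2$. As $p<n/2$, inequality \eqref{eq:lower1} gives
\begin{equation}\label{eq:lower2}
f(n,t)\geq\Big(\frac{n^2-p^2}{3n}-1\Big)c_{t+1}\geq\Big(\frac n4-1\Big)c_{t+1},
\end{equation}
which is enough.
\end{proof}

\section{Peeling}\label{sec:peeling}
We now apply the peeling procedure of \cite{KZ,Kup}, with explicit estimates. We
use the following observation three times.
\begin{itemize}
\item[($*$)] If $t\leq|Z|\leq t+k$ and $|X\cap Z|<t$, then some set of at most
$k+1$ edges outside $X$ meets every $S$ with $|S\cap Z|\geq t$.
\end{itemize}
To see this, remove from $Z$ a subset of size $t-1$ containing $X\cap Z$.

A $t$-intersecting family $\cS$ is \vocab{reduced} if, for every proper subset $X$
of a member, some $Z\in\cS$ has $|X\cap Z|<t$. Any $t$-intersecting family can be
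reduced by replacing members with proper subsets for as long as it stays
$t$-intersecting. Every original member contains a member of the result, so a
nontrivial family stays nontrivial.

\begin{lemma}\label{lem:layers}
Let $k_0\geq 2$. For each $k_0\leq k\leq\ell$, let $\cW_k$ consist of the members
of size $t+k$ of a reduced $t$-intersecting family of forests with at most $t+k$
edges. Then $\sum_{k=k_0}^{\ell}|\cW_k|c_{t+k}$ is at most $0.78N$, and it is at
most $0.26N$ if $k_0\geq3$.
\end{lemma}
\begin{proof}
By ($*$) and downward induction on $|X|$, we have
$|\cW_k[X]|\leq(k+1)^{t+k-|X|}$ whenever $|X|\leq t+k$. Combine this with
Lemma~\ref{lem:two}, in which $t\leq u\leq t+k$, and with
$1/j!\leq k^{k-j}/k!$. We get
\begin{equation}\label{eq:layer}
|\cW_k|\leq\frac1{k!}\sum_{j=0}^k\binom kj^2(t+k)^j\big(k(k+1)\big)^{k-j}.
\end{equation}

\textbf{If $k\leq19$,} put $\sigma_k=k^3+k^2+k\leq n/4$. Bounding one factor
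$\binom kj$ by $k^{k-j}$ gives
\[|\cW_k|\leq\frac{(t+\sigma_k)^k}{k!}
\leq\frac{t^k}{k!}+\frac{\sigma_k(t+\sigma_k)^{k-1}}{(k-1)!}.\]
For $s\geq t$, Lemma~\ref{lem:ratio} gives $tc_{s+1}\leq c_s$ and
$(t+\sigma_k)c_{s+1}\leq\frac32c_s$. Hence
\[|\cW_k|c_{t+k}\leq\frac{t^2c_{t+2}}{k!}
+\frac{\sigma_k(3/2)^{k-1}}{(k-1)!}\,c_{t+1}.\]
Over all $k\geq1$, the coefficients of $c_{t+1}$ sum to
$\frac{309}8\ee^{3/2}<174<0.0054n$.

\textbf{If $20\leq k\leq\ell$,} we may assume $t+k\leq n$, as otherwise $\cW_k$ is
empty. The sum in \eqref{eq:layer} is at most the square of the sum of the square
roots of its terms, so $|\cW_k|\leq(\sqrt n+k+1)^{2k}/k!$. Using
$k!\geq(k/\ee)^k$ and $c_{t+k}\leq(2/n)^{k-1}c_{t+1}$, we obtain
\[|\cW_k|c_{t+k}\leq\frac{nc_{t+1}}2
\left(\frac{2\ee(\sqrt n+k+1)^2}{kn}\right)^k.\]
The base of the power is convex in $k$. It is less than $0.34$ at $k=20$ and less
than $0.61$ at $k=n/10$. So these $k$ contribute at most
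$\frac12nc_{t+1}\sum_{k\geq20}(2/3)^k<0.0005\,nc_{t+1}$.

By Lemma~\ref{lem:lower}, the whole sum is at most
$\big(\frac1{0.97}\sum_{k\geq k_0}\frac1{k!}+\frac{0.006}{0.19}\big)N$, which gives
both bounds.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $\cS$ be a nontrivial $t$-intersecting family of forests with at most $t+\ell$
edges. If $|\cT_n[\cS]|>0.99N$, then there is a set $G$ of $t+2$ edges such that
$|S\cap G|\geq t+1$ for every $S\in\cS$.
\end{lemma}
\begin{proof}
Let $\cS_\ell$ be a reduction of $\cS$. Given $\cS_k$, let $\cW_k$ consist of its
members of size $t+k$. Stop if $k=1$ or if $\cS_k\setminus\cW_k$ is trivial or
empty. Otherwise let $\cS_{k-1}$ be a reduction of $\cS_k\setminus\cW_k$. Each
$\cS_k$ is nontrivial, and its members have size at most $t+k$. From now on, let
$k$ be the index at which we stop. Every member of $\cS$ contains a member of
$\cS_k$ or of some $\cW_i$ with $i>k$.

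Suppose that $k\geq2$. All members of $\cS_k\setminus\cW_k$ contain some set $F$
of $t$ edges, and some $Z\in\cS_k$ does not contain $F$. By ($*$),
\[|\cT_n[\cS]|\leq(k+1)c_{t+1}+\sum_{i=k}^\ell|\cW_i|c_{t+i}.\]
By Lemmas~\ref{lem:lower} and~\ref{lem:layers}, this is at most $(0.001+0.78)N$ if
$k=2$, and at most $(0.54+0.26)N$ if $k\geq3$. Both contradict the hypothesis.

So $k=1$. Since $\cS_1$ is nontrivial, all its members have size $t+1$. Take
distinct $A,B\in\cS_1$ and put $G=A\cup B$. A member that does not contain
$A\cap B$ must lie in $G$, and there is such a member $C$. A member that contains
$A\cap B$ must have its remaining edge in $C$. Thus every member of $\cS_1$ has
the form $G-e$.

Suppose that some $Z\in\cS$ has $|Z\cap G|\leq t$. Then $|Z\cap(G-e)|<t$ for all
but at most two edges $e\in G$. For each such $e$, by ($*$), the members of $\cS$
containing $G-e$ also contain one of at most $\ell+1$ further edges. Hence
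\[|\cT_n[\cS]|\leq0.78N+2c_{t+1}+\frac{2(\ell+1)}n\sum_{e\in G}\tau(G-e).\]
At least $(1-2/n)\tau(G-e)$ trees meet $G$ exactly in $G-e$. So by
Lemma~\ref{lem:frankl},
\[(1-2/n)\sum_{e\in G}\tau(G-e)\leq|\cF_G|\leq N.\]
This gives $|\cT_n[\cS]|\leq(0.78+0.001+0.201)N$, again a contradiction.
\end{proof}

\section{Putting Everything Together}\label{sec:together}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cA$ be a nontrivial $t$-intersecting family of size $N$, and take $\cS$ and
$\cA'$ from Lemma~\ref{lem:approx}. Since $c_t\leq n^2c_{t+1}\leq6nN$, we have
$|\cA'|\leq n^{-5}N$. Consequently,
\begin{equation}\label{eq:room}
\text{if }\cA[\cS]\subseteq\cB\text{ and }|\cB|\leq N,\text{ then }
|\cB\setminus\cA|\leq n^{-5}N.
\end{equation}

\textbf{If $\cS$ is nontrivial,} Lemma~\ref{lem:structure} gives $G$ with
$\cA[\cS]\subseteq\cF_G$. By Lemma~\ref{lem:frankl}, $|\cF_G|\leq f(n,t)\leq N$.
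Suppose that some $T_0\in\cA$ is not in $\cF_G$. Then $|T_0\cap(G-e)|<t$ for all
but at most two $e\in G$. The sum $\sum_e\tau(G-e)$ is at least
$|\cA[\cS]|>0.99N$, and the exceptional edges contribute at most
$2c_{t+1}\leq0.001N$. So some other $e$ has $\tau(G-e)\geq N/(2n)$.
Corollary~\ref{cor:exclude} now gives $|\cF_G\setminus\cA|\geq N/(2n^3)$, contrary
to \eqref{eq:room}. Thus $\cA\subseteq\cF_G$. It follows that $\cA=\cF_G$ and that
$G$ is optimal.

\textbf{If $\cS$ is trivial,} let $F$ be a forest with $t$ edges contained in all
its members. Then $\cA[\cS]\subseteq\cA[F]$ and $\tau(F)\geq N/2$. Since $\cA$ is
nontrivial, some $T_0\in\cA$ has $|T_0\cap F|=t-d$ with $d\geq1$. This tree lies
in $\cA'$, so $m-1>n/10$.

The set $T_0\setminus F$ has $m-1+d$ edges and connects the components of $F$.
Choose $H\subseteq T_0\setminus F$ with $m$ edges such that $F\cup H$ is
connected. Every tree in $\cA[F]$ has at least $d$ edges in $T_0\setminus F$, so
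it meets $H$.

We claim that $(F,H)$ is admissible. If not, one edge of $H$ lies inside a
component of $F$, and the others form a set $H_0$ with $F\cup H_0\in\cT_n$. Every
tree in $\cA[F]$ then meets $H_0$. Take $e$ from Lemma~\ref{lem:extend}, so that
$\cA[F]\subseteq\cH_{F,H_0+e}$. By Lemmas~\ref{lem:det}(b)
and~\ref{lem:ratio}(a), at least $n^{-4}\tau(F)$ trees contain $F+e$ and avoid
$H_0$. They lie in $\cH_{F,H_0+e}\setminus\cA$, contrary to \eqref{eq:room}. This
proves the claim, and we have $\cA[F]\subseteq\cH_{F,H}$.

Now let $T_1\in\cA$ be any tree not containing $F$. If $|T_1\cap(F+e)|<t$ for some
$e\in H$, then Corollary~\ref{cor:exclude} gives
$|\cH_{F,H}\setminus\cA|\geq n^{-4}\tau(F)$, again contrary to \eqref{eq:room}. So
$T_1$ contains $t-1$ edges of $F$ and all $m$ edges of $H$. These are all its
edges, so $T_1\subseteq F\cup H$. Thus $\cA\subseteq\cH_{F,H}$. By
Lemma~\ref{lem:hm}, $\cA=\cH_{F,H}$ and the pair is optimal.
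\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ekr}]
The statement holds for trivial families by Lemma~\ref{lem:det}(a), so it suffices
to show that $N<c_t$. In the second case of the preceding proof we have
$m-1>n/10$, so $c_t>n^3$. Lemma~\ref{lem:det}(b) then gives
$N\leq(1-n^{-2})c_t+n<c_t$.

In the first case $N=f(n,t)$, and we compare as in \cite[\S3]{IK}. If $t\geq n/2$,
then $f(n,t)\leq(t+2)c_{t+1}<c_t$ by Lemma~\ref{lem:ratio}(b). If $t\leq n/2-2$,
then $f(n,t)<2^{t+1}(t+2)n^{m-3}\leq c_t$. For the remaining $t$, the set $G$ has
two adjacent edges. For every other $e\in G$, building $G-e$ from these two edges
gives $\tau(G-e)\leq3n^{n-4}(2/n)^{t-1}=3c_t/(2n)$. Hence
$f(n,t)\leq(3t/2+4)c_t/n<c_t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phases}]
Write $x=t/n$, $f=f(n,t)$, and $h=h(n,t)$. All error terms are uniform in $t$. For
$x\leq0.665$, inequality \eqref{eq:sandwich} with $w_0=1$ gives
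\[h=n^{m-2}\Pi\,\Big(1-x\exp\Big(-\sum_{i\geq1}\frac1{nw_i}\Big)+o(1)\Big).\]

\textbf{If $t<n/2$,} then $F$ is a matching, and
$h/c_t=1-x\ee^{3x/2-1}+o(1)$. By \eqref{eq:f}, $f/c_t=2x+o(1)$ for $t\leq n/2-2$.
The first function decreases, the second increases, and they cross at $\alpha$.
For $n-2t=3,2,1$, the ratio $f/c_t$ tends to $3/4$, $9/16$, $27/64$ respectively,
while $h/c_t$ tends to $1-\frac12\ee^{-1/4}\approx0.611$.

\textbf{If $n/2\leq t\leq0.665n$,} the balanced partition of $n$ into $m$ parts has
$(2-3x)n$ twos and $(2x-1)n$ threes. An optimal pair replaces $2,2$ by $1,3$, and
an optimal $G$ replaces six twos by four threes. Thus
\[\frac h{c_t}=\frac34\big(1-x\ee^{(5x-4)/6}\big)+o(1),\qquad
\frac f{c_t}=\frac{81}{64}\cdot\frac{7x-2}6+o(1).\]
Again the first function decreases and the second increases. They cross at
$\beta$.

\textbf{If $0.665n\leq t\leq n-3$,} then $h\leq mc_{t+1}+t\leq(m+1)c_{t+1}$. For
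$m\leq0.3n$, inequality \eqref{eq:lower2} gives $f\geq(0.303n-1)c_{t+1}>h$. For
$0.3n\leq m\leq0.335n$, the balanced partition into $m-1$ parts has at least four
threes. Replacing four threes by three fours shows that
$c_{t+2}\geq\frac{64}{81n}c_{t+1}$. Then \eqref{eq:lower1} gives
$f\geq0.34\,nc_{t+1}>h$.
\end{proof}

\begin{thebibliography}{ALWZ21}
\bibitem[AK96]{AK} R.~Ahlswede and L.~H.~Khachatrian, The complete
nontrivial-intersection theorem for systems of finite sets, \emph{J. Combin.
Theory Ser. A} 76 (1996).

\bibitem[ALWZ21]{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang, Improved bounds
for the sunflower lemma, \emph{Ann. of Math.} 194 (2021).

\bibitem[Bel23]{Bel} T.~Bell, The Park--Pham theorem with optimal convergence rate,
\emph{Electron. J. Combin.} 30 (2023).

\bibitem[BDG+26]{BDG} G.~C.~Bruns, D.~N.~Desai, A.~L.~Gavrilyuk, J.~Gomez, and
N.~Lindzey, Intersecting families of spanning trees of $K_{n,n}$,
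arXiv:2606.22697.

\bibitem[Csi10]{Csi} P.~Csikv\'ari, On a poset of trees, \emph{Combinatorica} 30
(2010).

\bibitem[EKR61]{EKR} P.~Erd\H os, C.~Ko, and R.~Rado, Intersection theorems for
systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961).

\bibitem[Fra78]{Fra} P.~Frankl, On intersecting families of finite sets, \emph{J.
Combin. Theory Ser. A} 24 (1978).

\bibitem[FHI+25]{FHI} P.~Frankl, G.~Hurlbert, F.~Ihringer, A.~Kupavskii,
N.~Lindzey, K.~Meagher, and V.~R.~T.~Pantangi, Intersecting families of spanning
trees, arXiv:2502.08128.

\bibitem[HM67]{HM} A.~J.~W.~Hilton and E.~C.~Milner, Some intersection theorems for
systems of finite sets, \emph{Quart. J. Math. Oxford} 18 (1967).

\bibitem[IK25]{IK} E.~Iarovikova and A.~Kupavskii, A complete $t$-intersection
theorem for families of spanning trees, arXiv:2507.17913.

\bibitem[KKLS26]{KKLS} N.~Keller, A.~Kupavskii, N.~Lifshitz, and O.~Sheinfeld, A
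complete intersection theorem for large permutation groups, arXiv:2607.00318.

\bibitem[Kel81]{Kel} A.~K.~Kelmans, On graphs with randomly deleted edges,
\emph{Acta Math. Acad. Sci. Hungar.} 37 (1981).

\bibitem[Kup24]{Kup} A.~Kupavskii, An almost complete $t$-intersection theorem for
permutations, arXiv preprint, 2024.

\bibitem[KZ24]{KZ} A.~Kupavskii and D.~Zakharov, Spread approximations for
forbidden intersections problems, \emph{Adv. Math.} 445 (2024).

\bibitem[LMS]{LMS} L.~Lu, A.~Mohr, and L.~Sz\'ekely, Quest for negative dependency
graphs, in \emph{Recent Advances in Harmonic Analysis and Applications}, Springer.

\bibitem[PP24]{PP} J.~Park and H.~T.~Pham, A proof of the Kahn--Kalai conjecture,
\emph{J. Amer. Math. Soc.} 37 (2024).

\bibitem[PS26]{PS} Y.~Person and T.~Schweser, Intersecting families of loose
spanning hypertrees, arXiv:2610.20443.

\bibitem[Sae25]{Sae25} P.~Saengrungkongka, On $t$-intersecting families of spanning
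trees, arXiv:2507.18629.

\bibitem[Sae26]{Sae26} P.~Saengrungkongka, Extremal $t$-intersecting families of
permutations for large $t$, arXiv:2605.26051.
\end{thebibliography}
\end{document}
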